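\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\lsup}{\mathbf l}
\newcommand{\rsup}{\mathbf r}
\newcommand{\nul}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\prec\!\prec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Commutator estimates for arbitrary operators in factors]{Commutator estimates for arbitrary operators in factors with applications to derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $a$ be any measurable operator affiliated with a factor $\M$. If $\M$ is infinite, we find $\lambda_0\in\CC$ and, for each $\eps>0$, unitaries $u=u^*,v,w$ with
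$$|[a,u]|\ge(1-\eps)\big(v|a-\lambda_0|v^*+w|a-\lambda_0|w^*\big).$$
If $\M$ is finite, we find $\lambda_0\in\CC$ and a unitary $u$ with
$$|[a,u]|\ge\tfrac14\big(|a-\lambda_0|+u^*|a-\lambda_0|u\big).$$
This answers a question of Ber, Borst and Sukochev, who treated normal operators. Their constant $\frac{\sqrt3}2$ for finite factors is shown to fail for non-normal operators in the operator order, but to remain optimal for submajorization. Consequently, for every $a\in L_1(\M,\tau)$ with $\M$ a finite factor, $\|\delta_a\|_{\M\to L_1}\ge\sqrt3\min_{z\in\CC}\|a-z\|_1$, and $\sqrt3$ is sharp.
\end{abstract}
\maketitle

\section{Introduction}
An element $a$ of a bimodule over a von Neumann algebra $\M$ defines the inner derivation $\delta_a(x)=[a,x]=ax-xa$. For $\M=B(H)$ and bounded $a$, Stampfli \cite{St} showed that $\|\delta_a\|$ is twice the distance from $a$ to the scalars. For bimodules inside the algebra $S(\M)$ of measurable operators, lower bounds for $\|\delta_a\|$ can be obtained from operator inequalities for a single commutator $[a,u]$ with $u$ unitary. Ber and Sukochev \cite{BS} proved such inequalities for self-adjoint $a$. Ber, Huang and Sukochev \cite{BHS} refined them and derived a Stampfli formula for the predual.

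Let $\M$ be a factor. In \cite[Section 1]{BBS}, Ber, Borst and Sukochev asked whether for arbitrary $a\in S(\M)$ there are $C>0$, $\lambda_0\in\CC$ and $u,v,w\in\U(\M)$ such that
\begin{equation}\label{Q}
|[a,u]|\ge C\big(v|a-\lambda_0|v^*+w|a-\lambda_0|w^*\big).
\end{equation}
They settled the normal case.

\begin{theorem}[{\cite[Theorem 1.2]{BBS}}]\label{old}
For normal $a\in S(\M)$, inequality \eqref{Q} can be satisfied with any $C<1$ if $\M$ is infinite, and with $C=\frac{\sqrt3}2$ if $\M$ is finite. The latter constant is optimal in $\mathrm{II}_1$-factors and in $\mathrm I_n$-factors with $3\mid n$.
\end{theorem}

To our knowledge the question has remained open for non-normal operators. The recent formulas of Huang, Pliev, Sukochev and Xu \cite{HPSX} concern self-adjoint operators. We answer the question for all operators in all factors.

\begin{theorem}[see Theorems \ref{finite}, \ref{infinite}, \ref{counter}]\label{main}
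Let $\M$ be a factor.
\begin{enumerate}
\item If $\M$ is infinite, every $a\in S(\M)$ satisfies \eqref{Q} with any $C<1$, with $u=u^*$ and $\lambda_0$ independent of $C$. No constant $C>1$ is possible.
\item If $\M$ is finite, every $a\in S(\M)$ satisfies \eqref{Q} with $C=\frac14$, $v=\one$ and $w=u^*$.
\item There is an absolute constant $C_1<\frac{\sqrt3}2$ such that every $\mathrm{II}_1$-factor, and every $\mathrm I_n$-factor with $n$ finite and large, contains an operator for which \eqref{Q} cannot be satisfied with $C=C_1$.
\end{enumerate}
\end{theorem}

By (3), the finite part of Theorem \ref{old} is false without normality. Its constant is recovered when the operator order is replaced by submajorization $\sm$.

\begin{theorem}[see Theorems \ref{sub}, \ref{der}]\label{main2}
Let $\M$ be a finite factor with tracial state $\tau$, let $a\in L_1(\M,\tau)$ and $0<C<\frac{\sqrt3}2$. There are $\lambda_0\in\CC$ and $u,v,w\in\U(\M)$ with
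\begin{equation}\label{S}
C\big(v|a-\lambda_0|v^*+w|a-\lambda_0|w^*\big)\sm[a,u].
\end{equation}
For matrices one may take $C=\frac{\sqrt3}2$. Consequently,
\begin{equation}\label{D}
\sqrt3\min_{z\in\CC}\|a-z\|_1\le\|\delta_a\|_{\M\to L_1(\M,\tau)}\le2\min_{z\in\CC}\|a-z\|_1 .
\end{equation}
All these constants are optimal in $\mathrm{II}_1$-factors and in $\mathrm I_n$-factors with $3\mid n$.
\end{theorem}

For normal $a$, \eqref{D} is proved in \cite[Section 7]{BBS}, where the general case is left open. One constant remains undetermined here. For a $\mathrm{II}_1$-factor we show only that the best constant in \eqref{Q} lies in $[\frac14,C_1]$, and we do not claim that $\frac14$ is optimal.

\subsection{Structure and overview}
Section \ref{s:pre} collects known tools. In Section \ref{s:tech} we choose $u$ so as to nearly maximize the determinant of $[a,u]$. This is a version of the classical maximal volume argument, and it makes the whole commutator invertible with a controlled inverse. (Invertible off-diagonal corners of controlled size are constructed, by other means and for another purpose, in \cite{SWZ,Wa}.)

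Section \ref{s:fin} treats finite factors. For \eqref{S} we match the spectrum of the polar part of $a-\lambda_0$ with itself at angles of at least $2\pi/3$. Matching at this angle is the idea used in \cite{BBS} for the spectrum of a normal operator; compare the planar matching theorem of Fekete and Meijer \cite{FM}.

Section \ref{s:inf} treats infinite factors. From \cite{BS,BBS} we take the idea of exchanging $a$ with a part of the space on which it is very small. Section \ref{s:der} gives the application to derivations, and the Appendix contains the counterexample.

\section{Preliminaries}\label{s:pre}
We refer to \cite{DPS,FK} for measurable operators. We write $\lsup(x)$ and $\rsup(x)$ for the left and right supports of $x$, and $\nul(x)=\one-\rsup(x)$. Scalars are identified with multiples of $\one$. Since $|[a,u^*]|=|a-uau^*|$ for unitary $u$, we mostly work with $a-uau^*$.

\subsection*{Finite factors}
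Let $\tau$ be the tracial state, $\rk x=\tau(\rsup(x))$, and
$$\mu_t(x)=\inf\{s\ge0:\tau(\chi_{(s,\infty)}(|x|))\le t\}.$$
We write $x\sm y$ if $\int_0^t\mu_s(x)\,ds\le\int_0^t\mu_s(y)\,ds$ for all $t$. The Fuglede--Kadison determinant of $x\in\M$ is given by $\log\Delta(x)=\int_0^1\log\mu_t(x)\,dt$. It is multiplicative and satisfies $\Delta(\one-xy)=\Delta(\one-yx)$. The function $\log\Delta(x(\zeta))$ is subharmonic when $x(\zeta)$ is holomorphic. See \cite{FuK,Br}.

For bounded operators $A,B$ on a Hilbert space we use the distance formula
\begin{equation}\label{dist}
\min_{\lambda\in\CC}\|A-\lambda B\|=\sup\{|\langle A\xi,\eta\rangle|:\|\xi\|=\|\eta\|=1,\ \langle B\xi,\eta\rangle=0\},
\end{equation}
where $\sup\emptyset=0$; see \cite{Ma,BhS,Za}. The next lemma is a form of excision \cite{AAP}.

\begin{lemma}\label{exc}
Let $\pi$ be an irreducible representation of a von Neumann algebra $\mathcal N$, and let $\phi(x)=\langle\pi(x)\xi,\eta\rangle$ with $\xi,\eta$ unit vectors. Given $x_1,\dots,x_k\in\mathcal N$ and $\delta>0$, there are $w\in\U(\mathcal N)$ and a projection $0\ne e\in\mathcal N$ with $\|ewx_je-\phi(x_j)e\|\le\delta$ for all $j$.
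\end{lemma}
\begin{proof}
Kadison's transitivity theorem gives a unitary $w$ with $\pi(w)\eta=\xi$. Then $\phi(x)=\omega(wx)$ for the pure state $\omega=\langle\pi(\cdot)\xi,\xi\rangle$. By \cite[3.13.6]{Pe}, $wx_j-\phi(x_j)=y_j+z_j^*$ with $\omega(y_j^*y_j)=\omega(z_j^*z_j)=0$. The operator $h=\sum_j(y_j^*y_j+z_j^*z_j)$ is not invertible, and $e=\chi_{[0,\delta^2/4]}(h)$ works.
\end{proof}

\subsection*{Infinite factors}
The equivalence classes $[p]$ of projections form a totally ordered semigroup under orthogonal sum. An infinite projection is a sum of countably many copies of itself. Call $p$ \emph{large} if $p\sim\one$, and \emph{small} otherwise. For $x\in S(\M)$ and $t>0$ put $d_x(t)=[\chi_{(t,\infty)}(|x|)]$. Comparison theory gives the following facts.
\begin{enumerate}
\item[(D1)] Finite joins of small projections are small. If $p$ is large and $q$ is small, then $p\wedge(\one-q)$ is large.
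\item[(D2)] If $p_n\uparrow p$, $p$ is large and $\alpha$ is a small class, then $[p_n]>\alpha$ for some $n$. Hence, if a large projection is a countable orthogonal sum, it has subprojections of every class that commute with all the summands.
\item[(D3)] If $\|x(\one-p)\|\le t$, then $d_x(t)\le[p]$. Also $d_{x^*}=d_x$, $d_{x+y}(s+t)\le d_x(s)+d_y(t)$, and $d_{gxh}\le d_x$ for contractions $g,h$.
\end{enumerate}
Let $J$ be the norm closure of the ideal of elements of $\M$ with small support. It is a proper ideal. Every measurable operator is bounded off a finite projection, so the quotient map extends to a $*$-homomorphism $\kappa:S(\M)\to\M/J$ that kills all operators with small support. One has $\|\kappa(x)\|=\inf\{t:d_x(t)\text{ is small}\}$.

\section{Technical result}\label{s:tech}
In this section $\M$ is a finite factor. For $a\in S(\M)$ put
$$m(a)=\inf_{\lambda\in\CC}\mu_{1/2}(a-\lambda).$$
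The function under the infimum is $1$-Lipschitz and tends to infinity with $\lambda$. Thus $m(a)>0$ if and only if $\rk(a-\lambda)>\frac12$ for all $\lambda$.

Consider the contractions $c=(\one+a^*a)^{-1/2}$, $\tilde c=(\one+aa^*)^{-1/2}$ and $s=ac=\tilde ca$. For $x\in\M$ define
$$T(x)=\tilde c\,[a,x]\,c=sxc-\tilde cxs\in\M,\qquad F(x)=\log\Delta(T(x)).$$
Call $a$ \emph{regular} if $F(u)>-\infty$ for some unitary $u$.

\begin{theorem}\label{tech}
Let $a\in S(\M)$ be regular with $m(a)>0$. There are $u\in\U(\M)$ and $\lambda_0\in\CC$ such that $a-uau^*$ has an inverse $Y\in\M$ with
$$\|Y\|\le400/m(a),\qquad\|(a+uau^*-2\lambda_0)Y\|\le3.85 .$$
\end{theorem}
\begin{proof}
\emph{Step 1: choice of $u$.} The metric $\rk(u-v)$ on $\U(\M)$ is complete, because $\|u-v\|_2^2\le4\rk(u-v)$ and the rank is lower semicontinuous for $\|\cdot\|_2$. On $\U(\M)$ we have $F\le\log2$, and $F=\inf_{\delta>0}\frac12\tau\log(T^*T+\delta)$ is upper semicontinuous. Fix a small absolute constant $\eps>0$, to be specified in Step 3. Ekeland's variational principle \cite{Ek} gives a unitary $u$ with $F(u)>-\infty$ and
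\begin{equation}\label{ek}
F(v)\le F(u)+\eps\rk(v-u),\qquad v\in\U(\M).
\end{equation}
Put $a'=uau^*$. Since $T(u)=\tilde c(a-a')uc$ is injective, $a-a'$ has an inverse $Y\in S(\M)$. Let
$$L=T(u)^{-1}(s,\,-\tilde c),\qquad R=\binom{uc}{us},\qquad P=RL=\begin{pmatrix}Ya&-Y\\a'Ya&-a'Y\end{pmatrix}.$$
For $k\in\M$, acting diagonally on columns, we have
\begin{equation}\label{fact}
T((\one-k)u)=T(u)(\one-LkR).
\end{equation}
Choose non-zero projections $f_j\uparrow\one$ such that $Lf_j$ is bounded. Fix $f=f_j$ and an irreducible representation $\pi$ of $f\M f$. It is faithful, because a finite factor is a simple C$^*$-algebra. For unit vectors $\xi,\eta$ put $\phi(x)=\langle\pi(fxf)\xi,\eta\rangle$ whenever $fxf$ is bounded. Write $\gamma=\phi(\one)$ and $\phi(P)=(\phi(P_{ik}))_{i,k}\in M_2(\CC)$.

\emph{Step 2: a polynomial inequality.} We claim that
\begin{equation}\label{poly}
|\det(1-z\phi(P))|\le e^{2\eps}\big(1+|z|-\Re(z\gamma)+|z|^2\big),\qquad z\in\CC.
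\end{equation}
By continuity we may assume that $z\gamma\neq1$ and that the left side is non-zero. Apply Lemma \ref{exc} in $f\M f$ to $f$ and the $fP_{ik}f$, obtaining $w$ and a projection $p\neq0$. Below, $o(1)$ refers to $\delta\to0$. Put $x=\one-zpw$. It is invertible for small $\delta$, since $\one-zpwp$ is.

Apply \eqref{fact} with $k=zpw$ and interchange the bounded factors $Lp$ and $pwR$ in the determinant. This gives
\begin{equation}\label{low}
\begin{split}
F(xu)-F(u)&=(\Tr\otimes\tau)\log\big|\one-z(pwP_{ik}p)_{i,k}\big|\\
&=\tau(p)\big(\log|\det(1-z\phi(P))|+o(1)\big).
\end{split}
\end{equation}

Let $x=v|x|$ be the polar decomposition and $\rho=\max(1,\|x\|)$. Put $E(\zeta)=v|x|^\zeta u$. As $\rk(x-\one)\le\tau(p)$, we have $\tau(\chi_{(1,\infty)}(|x|))\le\tau(p)$. So for $\Re\zeta\ge0$ the operator $E(\zeta)$ has norm at most $\rho^{\Re\zeta}$, and it differs from a contraction by an operator of rank at most $\tau(p)$. Hence $\mu_t(T(E(\zeta)))$ is at most $2\rho^{\Re\zeta}$ for all $t$, and at most $2$ for $t\ge2\tau(p)$. The subharmonic function
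$$\psi(\zeta)=F(E(\zeta))-2\tau(p)\,\Re\zeta\,\log\rho$$
is therefore bounded above on the right half-plane.

The operator $x-\one$ is supported on $p\vee w^*pw$. So for imaginary $\zeta$, $E(\zeta)$ is a unitary with $\rk(E(\zeta)-u)\le2\tau(p)$. By \eqref{ek} and the Phragm\'en--Lindel\"of principle, $\psi(1)\le F(u)+2\eps\tau(p)$. That is,
\begin{equation}\label{up}
F(xu)-F(u)\le\tau(p)(2\eps+\log\rho^2).
\end{equation}
To estimate $\rho$, write $z=|z|\theta$ with $|\theta|=1$, and put $A=-\theta p$, $B=w^*p$. Then
$$-2\Re(\theta pw)=2\Re(AB^*)\le\tfrac12\|A+B\|^2=\|p-\Re(\theta pwp)\|\le1-\Re(\theta\gamma)+\delta .$$
Thus $\rho^2\le1+|z|-\Re(z\gamma)+|z|^2+o(1)$. Now \eqref{low} and \eqref{up} give \eqref{poly}.

\emph{Step 3: choice of $\lambda_0$.} Write $\det(1-z\phi(P))=1-\alpha z+\beta z^2$. Letting $z\to\infty$ in \eqref{poly} gives $|\beta|\le e^{2\eps}$. Next take $|z|=\sqrt\eps$ with $z(\gamma-\alpha)\ge0$, and bound the left side below by its real part. This gives $|\alpha-\gamma|\le1+O(\sqrt\eps)$ with an absolute implied constant. We fix $\eps$ so that
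\begin{equation}\label{coef}
|\beta|\le1.005,\qquad|\alpha-\gamma|\le1.005 .
\end{equation}
Put $D_\lambda=(a+a'-2\lambda)Y=\one-2P_{22}-2\lambda Y$. If $\phi(Y)=0$, then $\phi(P)$ is triangular, so $(\phi(P_{11})-\phi(P_{22}))^2=\alpha^2-4\beta$. In that case
$$|\phi(D_0)|\le|\gamma-\alpha|+|\phi(P_{11})-\phi(P_{22})|\le1.005+\sqrt{2.005^2+4.02}<3.85 .$$
By \eqref{dist}, the sets $\{\lambda:\|f_jD_\lambda f_j\|\le3.85\}$ are non-empty. They decrease with $j$, and they are compact as soon as $f_jYf_j\neq0$. Any common point $\lambda_0$ satisfies $\|D_{\lambda_0}\|\le3.85$.

\emph{Step 4: the bound on $Y$.} Replacing $a,a'$ by $a-\lambda_0,a'-\lambda_0$ conjugates $P$ by a scalar matrix. This leaves $\alpha$ and $\beta$ unchanged, so we may assume $\lambda_0=0$. Then $|\phi(P_{22})|\le2.425$, and \eqref{coef} gives $|\phi(P_{11})|\le4.43$ and
\begin{equation}\label{prod}
|\phi(Y)\,\phi(P_{21})|\le12 .
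\end{equation}
Take unit vectors $\xi_1,\xi_2,\eta_1,\eta_2$, and apply \eqref{prod}, by homogeneity, to $\xi_1+z_1\xi_2$ and $\eta_1+\bar z_2\eta_2$ with $(z_1,z_2)\in\TT^2$. The two factors become polynomials of degree at most one in each variable. The geometric mean over $\TT^2$ of the modulus of such a polynomial dominates both its constant coefficient and its coefficient of $z_1z_2$. Therefore $\|fYf\|\,\|fP_{21}f\|\le16\cdot12=192$ for all $f=f_j$.

Let $0<r<m(a)$. The projection $l=\chi_{(r,\infty)}(|a^*|)$ has trace greater than $\frac12$, so $g=l\wedge ulu^*\neq0$. There are $h,h'\in\M$ of norm at most $1/r$ with $ah=a'h'=g$. Then
$$P_{21}(h'-h)=a'Y(a-a')h'=g .$$
Hence $\|P_{21}\|\ge m(a)/2$, and so $\|Y\|\le384/m(a)$.
\end{proof}

\section{Commutator estimates for arbitrary operators in finite factors}\label{s:fin}
Throughout this section $\M$ is a finite factor.

\subsection{The operator order}
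\begin{theorem}\label{finite}
For every $a\in S(\M)$ there are $\lambda_0\in\CC$ and $u\in\U(\M)$ such that, with $b=|a-\lambda_0|$,
$$|[a,u]|^2\ge\tfrac18(b^2+u^*b^2u)\qquad\text{and}\qquad|[a,u]|\ge\tfrac14(b+u^*bu).$$
\end{theorem}
\begin{proof}
The first inequality implies the second, since $(x+y)^2\le2(x^2+y^2)$ for self-adjoint $x,y$ and the square root is operator monotone. We prove the first one with $u^*$ in place of $u$.

If $m(a)=0$, choose $\lambda_0$ with $\rk(a-\lambda_0)\le\frac12$, and choose $u$ so that $l=\lsup(a-\lambda_0)$ is orthogonal to $ulu^*$. Then $|a-uau^*|^2=b^2+ub^2u^*$.

Let $m(a)>0$. By the parallelogram law it suffices to find $u$ and $\lambda_0$ such that
\begin{equation}\label{goal}
Y=(a-uau^*)^{-1}\in\M,\qquad\|(a+uau^*-2\lambda_0)Y\|\le\sqrt{15}.
\end{equation}
Suppose that for each $\delta>0$ there is a regular $a_1$ with $\|a-a_1\|\le\delta$. Then $m(a_1)\ge m(a)-\delta$. For small $\delta$, Theorem \ref{tech} provides $u,\lambda_0,Y_1$ for $a_1$, with $\|Y_1\|$ bounded independently of $\delta$. Hence $Y=Y_1(\one+O(\delta))$, and \eqref{goal} follows because $3.85<\sqrt{15}$. It remains to find $a_1$.

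If $\M=M_n(\CC)$, then $n\ge2$, and we take $a_1$ with distinct eigenvalues. The polynomial $x\mapsto\det[a_1,x]$ is non-zero at a cyclic permutation of an eigenbasis. So it does not vanish identically on the unitary group.

Let $\M$ be of type $\mathrm{II}_1$ and $a$ bounded. Take a projection $p$ of trace $\frac12$. Using their polar decompositions, perturb the corners $pa(\one-p)$ and $(\one-p)ap$ by $\delta$ in norm so that they become invertible. Then $[a_1,2p-\one]$ is invertible. This proves \eqref{goal} for all bounded $a$ with $m(a)>0$.

Finally, let $a=W|a|$ be unbounded, with $W$ unitary. Put $a_1=W(|a|+\delta)$ with $\delta<m(a)$. Then $d=a_1^{-1}$ is bounded. Also $m(d)>0$, because $\rk(d-\lambda)=\rk(a_1-\lambda^{-1})$ for $\lambda\ne0$. By the bounded case, $[d,u]$ is invertible in $\M$ for some unitary $u$. For $a_1$ we have $T(u)=-s[d,u]s$ with $s$ invertible in $\M$. Thus $a_1$ is regular.
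\end{proof}

\subsection{Submajorization}
The constant $\frac{\sqrt3}2=\cos\frac\pi6$ enters through the following lemma.

\begin{lemma}\label{sector}
Let $b,b'\in L_1(\M,\tau)$ be positive, and let $\Theta=\Theta^*\in\M$ with $\|\Theta\|\le\alpha<\frac\pi2$. Then
$$\cos\alpha\,\big(b+e^{i\Theta}b'e^{-i\Theta}\big)\sm b+e^{2i\Theta}b'.$$
\end{lemma}
\begin{proof}
Write $g=e^{i\Theta/2}=c+is$ with $c,s$ self-adjoint. Put $t=sc^{-1}$ and $B=b+g^2b'g^{-2}$. Then
$$H:=\Re\big(g^*(b+g^4b')g^*\big)=\tfrac12(gBg+g^*Bg^*)=cBc-sBs .$$
Since $\|t\|<1$, we get $B=\Psi(H)$, where $\Psi(x)=\sum_{k\ge0}t^kc^{-1}xc^{-1}t^k$. The map $\Psi$ is positive and symmetric with respect to $\tau$, and $\Psi(\one)=(\cos\Theta)^{-1}$. So $\cos\alpha\,\Psi$ is a contraction on both $\M$ and $L_1(\M,\tau)$. Hence $\cos\alpha\,B\sm H\sm b+g^4b'$.
\end{proof}

\begin{lemma}\label{noeig}
Let $\M$ be of type $\mathrm{II}_1$, $a\in S(\M)$ and $\delta>0$. There is $h\in\M$ with $\|h\|\le\delta$ such that $a+h$ has no eigenvalues.
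\end{lemma}
\begin{proof}
Put $q_1=\one$. Given $q_j$, let $\sigma_j$ be the supremum of the traces of the eigenprojections of $q_jaq_j$ in $q_j\M q_j$. Choose such a projection $p_j$, possibly zero, with $\tau(p_j)\ge\sigma_j/2$, and put $q_{j+1}=q_j-p_j$. Then $\sigma_j\to0$.

Let $q=\bigwedge_jq_j$. The operator $a$ is block upper triangular with respect to $p_1,\dots,p_{j-1},q_j-q,q$. In a finite algebra the nullity of a block triangular operator is at least that of its last diagonal block, and at most the sum of those of its diagonal blocks. So every eigenprojection of $qaq$ in $q\M q$ has trace at most $\sigma_j$ for all $j$, and hence is zero.

Take $h=\sum_jh_j$, where $h_j\in p_j\M p_j$ is self-adjoint, has no eigenvalues, and has norm at most $\delta$. Since $p_jap_j$ is a multiple of $p_j$, we get $\tau(\nul(a+h-\lambda))\le\tau(q_j-q)\to0$ for every $\lambda$.
\end{proof}

For $\lambda\in\CC$ let $\mathcal W(\lambda)$ be the set of unitaries $W$ with $a-\lambda=W|a-\lambda|$. Let $\nu_W$ be the spectral distribution of $W$ with respect to $\tau$. Let $\Gamma(\lambda)$ be the weak$^*$ closed convex hull of $\{\nu_W:W\in\mathcal W(\lambda)\}$.

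\begin{lemma}\label{centre}
Suppose that $a$ is a matrix, or that $a\in L_1(\M,\tau)$ has no eigenvalues. There are $\lambda_0\in\CC$ and $\nu\in\Gamma(\lambda_0)$ such that $\nu(I)\le\frac12$ for every open arc $I\subset\TT$ of length $2\pi/3$.
\end{lemma}
\begin{proof}
Let $I_z$ be the open arc of length $2\pi/3$ centred at $z$. For a probability measure $\nu$ on $\TT$ put
$$G(\nu)=\int_\TT z\,\big(\nu(I_z)-\tfrac12\big)_+\,|dz| .$$
This map is weak$^*$ continuous by dominated convergence. The set $\{z:\nu(I_z)>\frac12\}$ is open, and any two of its points are at angular distance less than $2\pi/3$. It therefore lies in an arc of length $2\pi/3$. So it is empty when $G(\nu)=0$, and we only need a zero of $G$ on some $\Gamma(\lambda)$.

The map $\Gamma$ is upper semicontinuous. For matrices this holds because $\mathcal W$ has closed graph. In the other case $\mathcal W(\lambda)$ consists of the unique contraction $W$ with $\tau(W^*(a-\lambda))=\|a-\lambda\|_1$. This unitary depends continuously on $\lambda$ in the weak$^*$ topology, and hence in $\|\cdot\|_2$.

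For $W\in\mathcal W(\lambda)$ we have $\Re\tau(-\lambda W^*)\ge|\lambda|-2\|a\|_1$. So $\|W+\lambda/|\lambda|\|_2\to0$ as $\lambda\to\infty$. Since $G$ takes the value $\frac{\sqrt3}2z$ at the point mass at $z$, there is $r>0$ such that
$$\Re(\bar\lambda G(\nu))<0\qquad\text{for }|\lambda|=r,\ \nu\in\Gamma(\lambda).$$
Let $\Pi$ be the nearest point projection onto the disc $|\lambda|\le r$. By the Kakutani--Fan--Glicksberg theorem \cite{Gl}, the map $(\lambda,\nu)\mapsto\{\Pi(\lambda+G(\nu))\}\times\Gamma(\lambda)$ has a fixed point $(\lambda_0,\nu)$. If $G(\nu)\ne0$, then $|\lambda_0|=r$ and $G(\nu)$ is a positive multiple of $\lambda_0$, which is impossible.
\end{proof}

\begin{theorem}\label{sub}
Let $a\in L_1(\M,\tau)$ and $0<C<\frac{\sqrt3}2$. Then \eqref{S} holds for some $\lambda_0,u,v,w$. If $\M=M_n(\CC)$, one may take $C=\frac{\sqrt3}2$.
\end{theorem}
\begin{proof}
Suppose that $W_1,W_2\in\mathcal W(\lambda_0)$ and $u\in\U(\M)$ satisfy
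\begin{equation}\label{match}
-W_1^*uW_2u^*=e^{2i\Theta},\qquad\|\Theta\|\le\alpha<\tfrac\pi2 .
\end{equation}
With $b=|a-\lambda_0|$ we then have $a-uau^*=W_1(b+e^{2i\Theta}ubu^*)$. Lemma \ref{sector} gives \eqref{S}, for $u^*$, with $C=\cos\alpha$ and $v=\one$.

To obtain \eqref{match} we use $\lambda_0$ and $\nu$ from Lemma \ref{centre}. A \emph{quantile function} of $\nu$ is a non-decreasing $\vartheta:\RR\to\RR$ such that $\vartheta(s+1)=\vartheta(s)+2\pi$ and $e^{i\vartheta}$ has distribution $\nu$ on $[0,1)$. The property of $\nu$ implies that
\begin{equation}\label{gap}
\tfrac{2\pi}3\le\vartheta(s+\tfrac12)-\vartheta(s)\le\tfrac{4\pi}3
\end{equation}
whenever $\vartheta$ is continuous at $s$ and at $s+\frac12$.

\emph{(1) $\M=M_n(\CC)$.} First let $a$ have distinct eigenvalues. We claim that $\vartheta$ can be chosen so that, for each $s$, the numbers $e^{i\vartheta(s+j/n)}$, $1\le j\le n$, are the eigenvalues of a member of $\mathcal W(\lambda_0)$. This is clear if $a-\lambda_0$ is invertible. Otherwise $p=\nul(a-\lambda_0)$ has rank one, and $\mathcal W(\lambda_0)$ consists of the unitaries $W_t=W_0e^{2\pi itp}$, $t\in\RR$.

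By analytic perturbation theory \cite[Chapter II]{Ka}, $W_t$ has eigenvalues $e^{i\alpha_j(t)}$ with $\alpha_j$ analytic, $\alpha_j'\ge0$ and $\sum_j\alpha_j'=2\pi$. Arrange the numbers $\alpha_j(t)+2\pi k$, $k\in\ZZ$, in a non-decreasing sequence $(\theta_j(t))_{j\in\ZZ}$, indexed so that $\sum_1^n\theta_j=\sum_1^n\alpha_j$. Each $\theta_j$ is non-decreasing. Since $W_{t+1}=W_t$, comparing sums gives $\theta_j(t+1)=\theta_{j+1}(t)$. So the eigenvalues of $W_t$ are $e^{i\theta_0(t+j)}$, $1\le j\le n$.

Now $\nu=\int\nu_{W_t}\,d\sigma(t)$ for a probability measure $\sigma$ on $\RR/\ZZ$. Choose a non-decreasing function $t(s)$ with $t(s+1)=t(s)+1$ and with distribution $\sigma$ modulo $1$. Then $\vartheta(s)=\theta_0(t(ns))$ proves the claim.

Choose $s$ so that \eqref{gap} holds at all the points $s+j/n$. Let $W_1,W_2\in\mathcal W(\lambda_0)$ correspond to $s$ and $s+\frac12$, and let $u$ map the ordered eigenbasis of $W_2$ to that of $W_1$. Then \eqref{match} holds with $\alpha=\pi/6$. A general matrix is handled by approximation and compactness. Here the numbers $\lambda_0$ stay bounded, since \eqref{S} gives $C\|a-\lambda_0\|_1\le\|a\|_1$.

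\emph{(2) $\M$ is of type $\mathrm{II}_1$.} First let $a$ have no eigenvalues, so that $\mathcal W(\lambda_0)=\{W\}$ and $\nu=\nu_W$. Write $W=\int_0^1e^{i\vartheta(s)}\,de(s)$, where $e$ is a projection-valued measure such that $\tau\circ e$ is Lebesgue measure. Partition $[0,\frac12)$ into finitely many sets $B_k$ on which both $\vartheta(s)$ and $\vartheta(s+\frac12)$ oscillate by at most $\eta$. Let $u$ be a symmetry that interchanges each $e(B_k)$ with $e(B_k+\frac12)$. Then $uWu$ is within $\eta$ of $\int_0^1e^{i\vartheta(s+1/2)}\,de(s)$. By \eqref{gap}, we obtain \eqref{match} with $\alpha$ arbitrarily close to $\pi/6$.

For general non-scalar $a$, put $\beta=\min_z\|a-z\|_1>0$ and fix $C'\in(C,\frac{\sqrt3}2)$. Apply the above, with constant $C'$, to $a_1=a+h$ from Lemma \ref{noeig}. Let $b=|a-\lambda_0|$ and $b_1=|a_1-\lambda_0|$, so that $\mu_t(b)\le\mu_t(b_1)+\delta$. Mapping the projections $\chi_{[j\delta,(j+1)\delta)}(b)$ to the corresponding intervals of a spectral nest of $b_1$ gives a unitary $v$ with $vbv^*\le b_1+2\delta$. Thus $B=vbv^*+wvbv^*w^*$ satisfies $C'B\sm|[a,u]|+6\delta$. Since $\int_0^t\mu_s(B)\,ds\ge t\tau(B)\ge2t\beta$ for $t\le1$, we get $(C'-3\delta/\beta)B\sm[a,u]$. It remains to take $\delta$ small.
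\end{proof}

\section{Commutator estimates for arbitrary operators in infinite factors}\label{s:inf}
In this section $\M\subset B(H)$ is an infinite factor. Call a positive $h\in S(\M)$ \emph{thin} if $\chi_{[0,\delta]}(h)$ is large for every $\delta>0$.

\begin{lemma}\label{res}
Let $h$ be thin and let $(\delta_i)$ be a countable family of positive numbers. There are pairwise orthogonal large projections $k_i$ with $\|hk_i\|\le\delta_i$. If $\nul(h)$ is small, they can be chosen as spectral projections of $h$ under $\rsup(h)$.
\end{lemma}
\begin{proof}
If $\nul(h)$ is large, split it. Otherwise choose $t_j\downarrow0$ so that the classes of $g_j=\chi_{(t_{j+1},t_j]}(h)$ are non-decreasing. This is possible: either all $g_j$ can be made large, or there is $t_1$ such that all $\chi_{(t,t_1]}(h)$, $t>0$, are small, and then (D2) applies. The sum of any infinite subfamily of the $g_j$ dominates $\sum_jg_j$ in class, so it is large. Use disjoint infinite subfamilies that start sufficiently late.
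\end{proof}

\begin{lemma}\label{dom}
Let $b,c,y\in S(\M)$ be positive, with $b$ thin, $\rsup(c)$ large and $d_b+d_c\le d_y$. Suppose that $\nul(b)$ is large or $\nul(y)=0$. Then for $0<\theta<1$ there is a unitary $v$ with $\theta vbv^*\le y$.
\end{lemma}
\begin{proof}
For $j\in\ZZ$ let $e_j,f_j,g_j$ be the spectral projections of $b,c,y$ for $(\theta^{j+1},\theta^j]$. Put $E_j=\sum_{i\le j}e_i$ and $G_j=\sum_{i\le j}g_i$. It suffices to find a unitary $v$ with $vE_jv^*\le G_j$ for all $j$, for then
$$vbv^*\le\sum_j(\theta^j-\theta^{j+1})vE_jv^*\le\sum_j(\theta^j-\theta^{j+1})G_j\le\theta^{-1}y .$$

We first find pairwise orthogonal projections $e_j'\sim e_j$ and $f_j'\sim f_j$ that lie under $G_j$ and commute with all $g_i$. Consider the indices $j$ for which $G_j$ is finite. For these, take consecutive intervals of the required traces in a maximal nest refining the finite $G_j$. The hypothesis on $d_y$ says that they fit. If $G_j$ is infinite, then $G_j\sim g_i$ for some infinite $g_i$ with $i\le j$. Split each infinite $g_i$ into countably many copies of itself, and place $e_j'$ and $f_j'$ under two unused copies.

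Let $v_0$ be a partial isometry with initial projection $\rsup(b)$ that maps each $e_j$ onto $e_j'$. The projection $\one-v_0v_0^*\ge\sum_jf_j'$ is large. If $\nul(b)$ is large, $v_0$ extends to the required unitary.

Otherwise $\sum_ig_i=\one$. By (D2), $v_0$ extends to an isometry $v_1$ such that $h_0=\one-v_1v_1^*$ commutes with all $g_i$. Apply Lemma \ref{res} to $\sum_j\theta^je_j$. It gives pairwise orthogonal large projections $k_{m,i}$, for $m\ge0$ and $i\in\ZZ$, each a sum of projections $e_j$ with $j>i$. Using (D2), choose inductively
$$h_{m,i}\le v_1k_{m,i}v_1^*,\qquad h_{m,i}\sim h_mg_i,\qquad h_{m+1}=\sum_ih_{m,i},$$
with $h_{m,i}$ commuting with all $e_j'$ and all $g_l$. Let $w$ map each $h_{m,i}$ onto $h_mg_i$ and be the identity on $\one-\sum_{m\ge0}h_m$. Then $w^*w=\one-h_0$ and $ww^*=\one$, so $v=wv_1$ is unitary. Since $e_j'h_{m,i}\neq0$ only when $i<j$, we have $vE_jv^*\le G_j$.
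\end{proof}

Call a projection $q$ \emph{admissible} for $a$ if, for each $\delta>0$, both $q$ and $\one-q$ dominate a large projection $k$ with $\|ka\|\le\delta$. Every $V\in\M$ with $V^*V=\one-q$ and $VV^*=q$ defines a symmetry $u_V=V+V^*$. The next lemma adapts the Fourier series proof of von Neumann's theorem on disjoint operator ranges; see \cite{FW}.

\begin{lemma}\label{inj}
If $q$ is admissible for $a$ and $\nul(a)$ is small, then $V$ can be chosen so that $a-u_Vau_V$ is injective.
\end{lemma}
\begin{proof}
Let $q'=q\wedge\rsup(a)$. By (D1) and (D3), $|a^*q'|$ is thin in $q'\M q'$. By Lemma \ref{res} we can write $q=\sum_{j\in\ZZ}k_j$ with all $k_j$ large, and with $k_j\nul(a)=0$ and $\|k_ja\|\le e^{-|j|}$ for $j\ne0$. Using isometries in $\M$ with ranges $k_j$, identify $qH$ with $L_2(\TT,H)$ so that $k_j$ is the $j$-th Fourier mode. Do the same for $\one-q$. Then both components of each vector in $\mathcal R=\operatorname{ran}a+\ker a$ are real-analytic functions.

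Let $V:(\one-q)H\to qH$ be multiplication by the function equal to $1$ on the upper half-circle and $-1$ on the lower one. Put $u=u_V$. If a function and its image under this multiplication are both real-analytic, the function is zero. Hence $\mathcal R\cap u\mathcal R=0$.

Suppose $a\xi=uau\xi$. This vector lies in $\mathcal R\cap u\mathcal R$, so it vanishes. Then $\xi$ and $u\xi$ lie in $\ker a$, and so $\xi=0$. This suffices, because by measurability a non-zero kernel of $a-uau$ would meet $\operatorname{dom}(a)\cap\operatorname{dom}(au)$ non-trivially.
\end{proof}

Given $q$ and $V$, put
$$X_\pm=(\one-q\mp V^*)\,a\,(\one-q\pm V),\qquad Z_\pm=a(\one-q\pm V).$$
Then
\begin{equation}\label{XZ}
Z_\pm-X_\pm=(q\pm V^*)\,qa\,(\one-q\pm V),\qquad a-Z_\pm=aq\,(q\mp V),
\end{equation}
and each factor in parentheses has norm $\sqrt2$.

\begin{proposition}\label{double}
Let $|a^*|$ be thin, $\rsup(a)$ large and $0<\eps<1$. There are an admissible $q$ and a positive $c\in\M$ with large support such that, for every $V$, every $t>0$ and both signs,
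\begin{equation}\label{dd}
d_a(t)+d_c(t)\le d_{X_\pm}((1-\eps)t)+d_{X_\mp}(t/\eps).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Case 1: $\rho=\|\kappa(a)\|>0$.} Put $c=\rho\one$ and $t_0=(1+\eps)\rho$. The projection $r=\chi_{(t_0,\infty)}(|a|)$ is small. Choose an integer $m>2$ and $0<\delta\le\eps\rho/2$ with
$$\rho\,(1-2/\sqrt m)^{1/2}-2\delta>(1-\eps)t_0 .$$
By Lemma \ref{res} and (D1), there are pairwise orthogonal large $k_{i,j}\le\one-r$, for $1\le i\le m$ and $j\ge1$, with $\|k_{i,j}a\|\le2^{-j}\delta$. Each $q_i=\sum_jk_{i,j}$ is admissible and satisfies $\|q_ia\|\le\delta$. Take a state $\omega$ on $\M/J$ with $\omega\kappa(aa^*)=\rho^2$. One of the $q_i$, which we call $q$, satisfies $\omega\kappa(aqa^*)\le\rho^2/m$. By \eqref{XZ}, $\|Z_\pm-X_\pm\|\le2\delta$.

We have $Z_\pm Z_\pm^*=a(\one\pm u_V)a^*$. Since $V=qV$, the Cauchy--Schwarz inequality gives $|\omega\kappa(aVa^*)|\le\rho^2/\sqrt m$. Hence $\|\kappa(X_\pm)\|>(1-\eps)t_0$. So for $t\le t_0$ the class $d_{X_\pm}((1-\eps)t)$ is $[\one]$, and \eqref{dd} holds.

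Let $t>t_0$. With $l=\chi_{(t_0,\infty)}(|a^*|)$ we have $lZ_\pm=ar$, because $la=ar$ and $rq=0$. Therefore $d_c(t)=0$ and
$$d_a(t)=d_{ar}(t)\le d_{Z_\pm}(t)\le d_{X_\pm}((1-\eps)t).$$

\emph{Case 2: $\kappa(a)=0$.} All the classes $d_a(t)$ are now small, so $\rsup(a)=\sum_{n\ge1}e_n$ with $e_n$ small. Put $\alpha_n=[e_1+\dots+e_n]$. By (D2), choose a strictly decreasing sequence $\gamma_n\to0$ with
\begin{equation}\label{gam}
d_a(8\gamma_n/\eps^2)>5\alpha_n .
\end{equation}
By (D1), we can choose inductively pairwise orthogonal projections $q_n\sim q_n'\sim e_n$, with $q_n$ orthogonal to $\chi_{(\gamma_n,\infty)}(|a|)$ and to $\chi_{(\gamma_n,\infty)}(|a^*|)$. Put $q=\sum_nq_n$ and $c=\sum_n\gamma_nq_n$. Both $q$ and $\one-q\ge\sum_nq_n'$ are large, so $q$ is admissible by (D1).

For $\gamma_{n+1}\le s<\gamma_n$ we have $d_c(s)=\alpha_n$. By (D3), $d_{aq}\le d_c$ and $d_{qa}\le d_c$. Thus \eqref{XZ} gives $d_{a-X_\pm}(4s)\le2d_c(s)$ for all $s>0$. With $\alpha=d_c(\eps t/4)$ we obtain
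$$d_a(t)+d_c(t)\le d_{X_\pm}((1-\eps)t)+3\alpha .$$
Suppose that $d_{X_\mp}(t/\eps)<3\alpha$. Then $\alpha=\alpha_n$ for some $n$ with $\eps t/4<\gamma_n$, and
$$d_a(8\gamma_n/\eps^2)\le d_a(2t/\eps)\le d_{X_\mp}(t/\eps)+d_{a-X_\mp}(t/\eps)\le5\alpha_n .$$
This contradicts \eqref{gam}, and \eqref{dd} follows.
\end{proof}

\begin{theorem}\label{infinite}
For every $a\in S(\M)$ there is $\lambda_0\in\CC$ such that, for each $C<1$, inequality \eqref{Q} holds for some $u=u^*,v,w\in\U(\M)$. No $C>1$ works for all $a$.
\end{theorem}
\begin{proof}
Let $\lambda_0$ be a boundary point of the spectrum of $\kappa(a)$, and replace $a$ by $a-\lambda_0$. Then $\kappa(a)$ is neither left nor right invertible, so $|a|$ and $|a^*|$ are thin. If $\rsup(a)$ is small, take a symmetry $u$ that moves $\lsup(a)\vee\rsup(a)$ to a projection orthogonal to it. Then $|[a,u]|=|a|+u|a|u$.

Otherwise take $q$ and $c$ from Proposition \ref{double}. Choose $V$ by Lemma \ref{inj} if $\nul(a)$ is small, and arbitrarily if not. Put $u=u_V$, $p_\pm=\frac12(\one\pm u)$ and $y_\pm=2|p_\mp ap_\pm|\in S(p_\pm\M p_\pm)$. Then $|[a,u]|=y_++y_-$. The operators $(\one-q\pm V)/\sqrt2$ are partial isometries from $\one-q$ onto $p_\pm$, so $d_{y_\pm}=d_{X_\pm}$.

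By \eqref{dd}, Lemma \ref{dom} applies to $b=|a|$ and $y=(1-\eps)^{-1}y_\pm+\eps y_\mp$. It gives unitaries $v_\pm$ with $\theta v_\pm|a|v_\pm^*\le(1-\eps)^{-1}y_\pm+\eps y_\mp$. Adding these inequalities, we get
$$\theta\big(v_+|a|v_+^*+v_-|a|v_-^*\big)\le\big((1-\eps)^{-1}+\eps\big)|[a,u]| .$$
Now take $\theta$ close to $1$ and $\eps$ close to $0$.

For the last assertion let $a\ne0,\one$ be a projection. Then $\|[a,u]\|\le1$, whereas the right side of \eqref{Q} has norm at least $C(|\lambda_0|+|1-\lambda_0|)\ge C$.
\end{proof}

\section{Estimates for inner derivations associated to arbitrary elements}\label{s:der}
Let $\M$ be a finite factor. We recall the extremal example of \cite{BBS}, which is also the starting point of the Appendix. Let $\omega=e^{2\pi i/3}$, let $p_0+p_1+p_2=\one$ be projections, and put $A=p_0+\omega p_1+\omega^2p_2$. For a unitary $u$ write $x'=uxu^*$. Then $|\omega^j-A'|^2=3(\one-p_j')$, and so
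\begin{equation}\label{tri}
p_j|A-A'|^2p_j=3p_j-3p_jp_j'p_j,\qquad\|A-A'\|_1\le\|A-A'\|_2\le\sqrt3 .
\end{equation}
Moreover, $\frac13\sum_j|\omega^j-z|\ge1$ for all $z\in\CC$, with equality only at $z=0$.

\begin{theorem}\label{der}
Every $a\in L_1(\M,\tau)$ satisfies \eqref{D}. If $\M$ is of type $\mathrm{II}_1$, or of type $\mathrm I_n$ with $3\mid n$, then the constants $\sqrt3$ and $2$ in \eqref{D} and the bound $\frac{\sqrt3}2$ in Theorem \ref{sub} are optimal.
\end{theorem}
\begin{proof}
Theorem \ref{sub} gives $\|\delta_a\|\ge\|[a,u]\|_1\ge2C\min_z\|a-z\|_1$ for every $C<\frac{\sqrt3}2$. The upper bound holds because $\delta_a=\delta_{a-z}$, and it is attained for self-adjoint $a$ by \cite[Theorem 1.1]{BHS}. If $\tau(p_j)=\frac13$ for all $j$, then $\min_z\|A-z\|_1=1$, while $\|\delta_A\|\le\sqrt3$ by \eqref{tri} and the Russo--Dye theorem. This proves the remaining optimality claims.
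\end{proof}

\appendix
\section{Failure of the constant $\sqrt3/2$ in the operator order}
We perturb the operator $A$ of Section \ref{s:der} by a non-normal $6\times6$ matrix. Put $\zeta=e^{25\pi i/72}$ and $r=\frac12\sin\frac\pi{72}$, so that $\Re(e^{i\pi/6}\zeta)=-2r$.

\begin{lemma}\label{six}
There is an invertible $c\in M_6(\CC)$ such that $\Re c\ge0$, the matrix $\Re(e^{-i\pi/6}c)$ is not positive, and $c=Rh$ with $h$ positive definite and $\|R-\zeta\|<r$.
\end{lemma}
\begin{proof}
Let $\varphi=11\pi/12$ and $L=i\big(\one+(e^{-i\varphi}-1)\xi\xi^*\big)$, where $\xi\in\CC^6$ is a unit vector. This unitary has eigenvalues $i$ and $e^{-5\pi i/12}$. So $\Re L\ge0$, and $\Re(e^{-i\pi/6}L)$ is not positive.

The $k$-th leading principal minor of $L$ is $i^k(1+(e^{-i\varphi}-1)s_k)$, where $s_k=\sum_{j\le k}|\xi_j|^2$. Choose $\xi$ so that $1+(e^{-i\varphi}-1)s_k$ has argument $-k\varphi/6$ for each $k$. All pivots of $L$ then have argument $\frac\pi2-\frac\varphi6=\arg\zeta$. Thus $L=\zeta L_1BL_2$, with $B$ positive diagonal and $L_1,L_2$ lower and upper unitriangular.

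Let $D=\operatorname{diag}(t,t^2,\dots,t^6)$ with $t>0$, and put $c=DLD$. Congruence preserves the two properties of $L$ noted above. As $t\to0$, the matrices $S_1=DL_1D^{-1}$ and $S_2=D^{-1}L_2D$ tend to $\one$. We have $c=Rh$ with $h=S_2^*DBDS_2$ and $R=\zeta S_1(S_2^*)^{-1}\to\zeta$.
\end{proof}

\begin{lemma}\label{rigid}
There is $\eps>0$ with the following property. Let $p_0+p_1+p_2=\one$ be projections in a unital C$^*$-algebra. Let $M_6(\CC)$ be embedded, not necessarily unitally, in the corner of $p_0$, and let $a=A+\eps c$. Then no unitary $u$ satisfies $|a-uau^*|^2\ge3-\eps^2$.
\end{lemma}
\begin{proof}
Suppose that such data exist for a sequence $\eps\to0$. Put $X=a-a'=A-A'+\eps(c-c')$. Compressing $|X|^2\ge3-\eps^2$ by $p_j$ and using \eqref{tri} gives $\|p_j'p_j\|^2=O(\eps)$. Since $(\one-A')^*c'=0$, we have more precisely
$$p_0|X|^2p_0=3p_0-3p_0p_0'p_0+2\eps\,\Re\big(p_0(\one-A')^*c\big)+O(\eps^2).$$
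Therefore $\Re(p_0(\one-A')^*c)\ge-O(\eps)$.

Pass to the product of the C$^*$-algebras modulo null sequences. There $p_jp_j'=0$ for all $j$, and $\Re(p_0(\one-A')^*c)\ge0$. If $i,j,k$ are distinct, then $p_ip_j'p_k=p_i(\one-p_i'-p_k')p_k=0$. It follows that every $p_j'$ commutes with every $p_i$. Hence
$$V=3^{-1/2}p_0(\one-A')^*=e^{i\pi/6}p_0p_1'+e^{-i\pi/6}p_0p_2'$$
is a unitary of the corner of $p_0$, and $\Re(Vc)\ge0$.

Let $f$ be the unit of $M_6(\CC)$. The positive element $\Re(Vc)$ has zero compression to $p_0-f$, so $(p_0-f)Vc=0$. As $c$ is invertible in the corner of $f$, we get $(p_0-f)Vf=0$. Thus $f$ commutes with $p_1'$ and $p_2'$, and we work in the corner of $f$ from now on.

There $VR=(Vc)h^{-1}$ is similar to $h^{-1/2}(Vc)h^{-1/2}$, which has positive real part. So the spectrum of $VR$ lies in the closed right half-plane. Suppose $fp_1'\neq0$. Then $e^{i\pi/6}\zeta$ is in the spectrum of the normal element $\zeta V$, and the only other possible spectral point is at distance $1$. Since $\|VR-\zeta V\|<r$, continuity of the Riesz projection gives a spectral point of $VR$ within $r$ of $e^{i\pi/6}\zeta$. That point has negative real part, a contradiction. Hence $fp_1'=0$, and $\Re(e^{-i\pi/6}c)=\Re(Vc)\ge0$. This contradicts Lemma \ref{six}.
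\end{proof}

\begin{theorem}\label{counter}
There are $C_1<\frac{\sqrt3}2$ and $n_0$ with the following property. If $\M$ is a $\mathrm{II}_1$-factor, or an $\mathrm I_n$-factor with $n_0\le n<\infty$, there is $a\in\M$ for which \eqref{Q} with $C=C_1$ fails for all $\lambda_0,u,v,w$.
\end{theorem}
\begin{proof}
Suppose not. Then there are constants $C_k\to\frac{\sqrt3}2$ and finite factors $\M_k$, each of type $\mathrm{II}_1$ or of type $\mathrm I_{n_k}$ with $n_k\ge k$, such that every element of $\M_k$ satisfies \eqref{Q} with $C=C_k$. Fix $\eps$ from Lemma \ref{rigid}. In $\M_k$ choose $p_0,p_1,p_2$ with traces tending to $\frac13$, and a copy of $M_6(\CC)$ under $p_0$ whose unit has trace tending to $0$. Put $a_k=A+\eps c$, and let $\lambda_k,u_k$ be given by \eqref{Q}.

Taking traces and using \eqref{tri}, we get
$$2C_k\|a_k-\lambda_k\|_1\le\|[a_k,u_k]\|_1\le\sqrt3+o(1).$$
Hence $(\lambda_k)$ is bounded and $\frac13\sum_j|\omega^j-\lambda_k|\le1+o(1)$, which forces $\lambda_k\to0$. Also $a_k^*a_k=\one+2\eps\Re c+\eps^2c^*c\ge\one$, so $|a_k-\lambda_k|\ge1-|\lambda_k|$. Now \eqref{Q} gives $|[a_k,u_k]|\ge2C_k(1-|\lambda_k|)$, and the right side tends to $\sqrt3$. For large $k$ this contradicts Lemma \ref{rigid}.
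\end{proof}

\end{document}
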